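\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{problem}{Open Problem}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Lower Bounds for Dissections of Cubes with Extra Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that 16 simplices are needed to dissect the 4-cube, wherever their
vertices lie, which answers a question of Bliss and Su. In each dimension from
5 to 12 we raise every lower bound for covers, dissections and triangulations
of the cube that was not already known to be exact. In particular, the bound
for the simplexity of the 8-cube rises from 5522 to 6714. The main tools are an
inequality for chains of exterior facets, which allows weights of both signs
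and arbitrary vertices, and a volume bound for simplices that miss the center
of the cube.
\end{abstract}

\maketitle

Let $I^d=[0,1]^d$. A \emph{dissection} of $I^d$ is a finite family of
$d$-simplices with disjoint interiors and union $I^d$. The simplices need not
meet face-to-face, and their vertices may be any points of the cube.

Bliss and Su \cite{bs} bounded from below the number of simplices in a cover of
$I^d$ that uses only vertices of the cube. By a degree argument they carried
these bounds over to triangulations with extra vertices. That argument is not
available for dissections, and they asked whether the 4-cube can be dissected
into 15 simplices.

We work directly with simplices whose vertices are arbitrary, so no degree
argument is needed. Theorem~\ref{four} shows that the answer to their question
is no. Theorem~\ref{main} shows that for $d=4,\dots,12$ every dissection of
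$I^d$, and hence every triangulation, has at least
\[
16,\ 62,\ 264,\ 1194,\ 5666,\ 26715,\ 130053,\ 657632,\ 3470652
\]
simplices. We also improve the bounds for covers, and for decompositions without
extra vertices. Table~\ref{bounds} compares the new bounds with the old ones.

Section 1 states the main result, and Section 2 recalls earlier work.
Sections 3 and 4 study chains of exterior facets and prove the basic inequality.
Section 5 limits the number of very large simplices in a dissection. We obtain
linear programs for dissections in Section 6 and for covers in Section 7, and
Section 8 gives feasible solutions. The last section treats the 4-cube and
lists what remains open.

\section{Covers and Dissections with Extra Vertices}

A \emph{triangulation} is a dissection in which any two simplices meet in a
common face, possibly empty. A \emph{vertex simplex} is one whose vertices are
vertices of the cube. As in \cite{bs}, let $D,T,D^v,T^v$ be the smallest sizes
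of a dissection, a triangulation, a dissection into vertex simplices, and a
triangulation into vertex simplices. Let $C$ be the smallest number of vertex
simplices whose union is the cube.

One more notion includes all of these. A \emph{free cover} of $I^d$ is any
finite family of $d$-simplices whose union is $I^d$. Write $C^*$ for its
smallest size. Then
\[
C^*\le C\le D^v,\qquad C^*\le D\le T\le T^v,\qquad D\le D^v\le T^v .
\]

\begin{thm}\label{main}
For $4\le d\le 12$, the numbers $C^*(I^d)$, $D(I^d)$, $D^v(I^d)$ and $T^v(I^d)$
are at least the entries in the upper half of Table~\ref{bounds}.
\end{thm}

\begin{table}[ht]
\caption{New bounds (above) and previous bounds (below). An equal sign marks an
exact value. The entries in parentheses were already known.}
\label{bounds}
{\footnotesize
\begin{tabular}{|r|rrrr|}
\hline
$d$ & $C^*,C$ & $D,T$ & $D^v$ & $T^v$\\
\hline
4 & $=16$ & $=16$ & $(=16)$ & $(=16)$\\
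5 & 61 & 62 & 62 & $(=67)$\\
6 & 259 & 264 & 271 & $(=308)$\\
7 & 1,164 & 1,194 & 1,227 & $(=1{,}493)$\\
8 & 5,265 & 5,666 & 5,977 & 6,714\\
9 & 23,343 & 26,715 & 28,857 & 31,027\\
10 & 103,333 & 130,053 & 143,035 & 148,793\\
11 & 533,571 & 657,632 & 729,806 & 729,806\\
12 & 2,967,868 & 3,470,652 & 3,836,581 & 3,836,581\\
\hline\hline
$d$ & $C,T$ \cite{bs} & $D$ \cite{smith} & $D^v$ \cite{hughes,ha}
    & $T^v$ \cite{cottle,hughes,ha}\\
\hline
4 & $=16$ & 15 & $=16$ & $=16$\\
5 & 60 & 48 & 61 & $=67$\\
6 & 252 & 174 & 270 & $=308$\\
7 & 1,143 & 681 & 1,175 & $=1{,}493$\\
8 & 5,104 & 2,863 & 5,522 & 5,522\\
9 & 22,616 & 12,811 & 26,593 & 26,593\\
10 & 98,183 & 60,574 & 131,269 & 131,269\\
11 & 520,865 & 300,956 & 665,272 & 665,272\\
12 & $2.9276\times10^6$ & 1,564,340 & & \\
\hline
\end{tabular}}
\end{table}

\section{Earlier Work on Cubes}

Mara \cite{mara} triangulated $I^4$ with 16 simplices, and Cottle \cite{cottle}
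proved that $T^v(I^4)=16$. The values $T^v(I^d)=67,308,1493$ for $d=5,6,7$ are
computer-assisted results; see Hughes and Anderson \cite{ha}. The number
$T^v(I^d)$, called the \emph{simplexity} of the cube, is not known for $d\ge8$.

The idea of counting the volume that simplices contribute to the faces of the
cube, and of organizing the count as a linear program, goes back to Sallee
\cite{sallee}. It was developed for vertex dissections by Hughes \cite{hughes}
and Hughes--Anderson \cite{ha}, and for covers by Bliss and Su \cite{bs}. Our
programs belong to this family. Successive exterior facets, and a separate
treatment of corners, are both used in \cite{bs}.

Glazyrin \cite{glazyrin} used weighted volumes, with weights of either sign, to
prove $D^v(I^d)\ge(d+1)^{(d-1)/2}$. This is below the entries of
Table~\ref{bounds}. All of these arguments concern vertex simplices. For general
dissections the previous bounds are those of Smith \cite{smith}, who used
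hyperbolic volume.

The \emph{class} of a $k$-simplex $\tau$ is $\cl(\tau)=k!\vol_k(\tau)$. Let
$V(k)$ be the largest class of a vertex simplex in $I^k$, that is, the largest
determinant of a $0/1$ matrix of order $k$. A determinant is affine in each
entry, so \emph{every} simplex in $I^k$ has class at most $V(k)$. We have
$V(2)=1$, and the other values that we need are in Table~\ref{vtable}; see
\cite{hkl,orrick}.

\section{Chains of Exterior Facets}

Simplices are always non-degenerate. Let $\tau$ be a $k$-simplex contained in a
$k$-face $F$ of $I^d$. A facet of $\tau$ is \emph{exterior} if it lies in a facet
of $F$. Write $e(\tau)$ for the number of exterior facets.

\begin{defn}
A \emph{chain} of length $j$ of a simplex $\sigma$ is a sequence
$\sigma=\sigma_0,\sigma_1,\dots,\sigma_j$ in which each term is an exterior facet
of the one before. We call $\sigma_j$ its \emph{end}, and put
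\[
S_j(\sigma)=\frac1{j!}\sum_{\text{chains of length }j}\cl(\sigma_j).
\]
\end{defn}

A chain of a $d$-simplex runs along a \emph{flag}
$I^d=F_0\supset F_1\supset\dots\supset F_j$, in which each $F_i$ is a facet of
$F_{i-1}$ and $\sigma_i=\sigma\cap F_i$. The cube has $f_j=2^j\binom dj$ faces of
codimension $j$, and $j!\,f_j$ flags of length $j$.

\begin{lemma}\label{trace}
Given a free cover of $I^d$ and a flag of length $j<d$, the ends of the chains
along that flag form a free cover of $F_j$. The same is true for dissections and
for triangulations. In particular, for a dissection,
\begin{equation}\label{total}
\sum_\sigma S_j(\sigma)=f_j\,(d-j)!=\frac{2^jd!}{j!}.
\end{equation}
\end{lemma}

\begin{proof}
By induction we may take $j=1$. Each $\sigma\cap F_1$ is a face of $\sigma$.
Those of dimension $d-1$ cover almost all of $F_1$, and their union is closed,
so they cover $F_1$. If two of them share a relative interior point, then the two
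simplices contain a common half-ball about that point. This cannot happen in a
dissection. The face-to-face property is inherited.
\end{proof}

\begin{lemma}\label{facets}
Let $\tau$ be a $k$-simplex in $I^k$, $k\ge2$, with an exterior facet $\tau'$.
\begin{enumerate}
\item[(i)] $\cl(\tau)\le\cl(\tau')$, with equality if $\tau$ is a vertex simplex.
\item[(ii)] Any other exterior facet $\tau''$ meets $\tau'$ in an exterior facet
of both. Moreover $e(\tau')\ge e(\tau)-1$ and $e(\tau)\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $\cl(\tau)/\cl(\tau')$ is the height of $\tau$ over $\tau'$, which
proves (i). For (ii), the facets of the cube that contain $\tau'$ and $\tau''$
are distinct, since $\tau$ is non-degenerate. They are not parallel, since they
share a vertex of $\tau$. So different exterior facets belong to different
coordinates, and all three assertions follow.
\end{proof}

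A \emph{core} of a $d$-simplex $\sigma$ is an end of a chain that has dimension
at least 3 and has no exterior facet. It may be $\sigma$ itself.

\begin{lemma}\label{core}
A simplex $\sigma$ has at most one core. If it has a core $\kappa$ of dimension
$k$, put $m=d-k$ and $c=\cl(\kappa)$. Otherwise put $m=d$ and $c=1$. Then the end
$\tau$ of any chain of length $i\le d-2$ satisfies
\[
\cl(\tau)\le c,\qquad i+e(\tau)\le m .
\]
If $\sigma$ is a vertex simplex, then $\cl(\tau)=c$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ has a chain $\tau,\tau_1,\dots,\kappa$ ending at a core. We
claim that every exterior facet $\tau'$ of $\tau$ also has a chain ending at
$\kappa$. If $\tau'\ne\tau_1$, then $\tau'\cap\tau_1$ is an exterior facet of
$\tau_1$. By induction on the length of the chain, it has a chain ending at
$\kappa$. It is also an exterior facet of $\tau'$, and the claim follows.

Thus if $\sigma$ has a core $\kappa$, every chain of $\sigma$ extends to one
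ending at $\kappa$. So the core is unique, and Lemma~\ref{facets}(i) gives the
statements about class. By Lemma~\ref{facets}(ii), a chain ending at $\tau$ can
be prolonged by $e(\tau)$ steps, so $i+e(\tau)\le m$.

If there is no core, every chain of length at most $d-2$ extends to one ending at
a triangle in a square. Such a triangle has class at most 1, and class exactly 1
if it is a vertex simplex. Finally $e(\tau)\le d-i$.
\end{proof}

\section{Constraints from Weighted Chains}

Since (\ref{total}) is an equality, we may combine its instances with weights of
either sign. To use negative weights we must know that a simplex with many short
chains also has many long ones. The next proposition makes this precise.

\begin{defn}
A finite sequence $w_0,w_1,\dots,w_L$ is \emph{admissible} if no negative term is
followed, at any distance, by a positive one.
\end{defn}

\begin{prop}\label{weights}
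Let $\sigma$, $m$, $c$ be as in Lemma~\ref{core}, and let $w_0,\dots,w_L$ be
admissible, with $L\le d-2$. Then
\[
\sum_j w_jS_j(\sigma)\ \le\ c\cdot\max\Big(0,\ \max_{s=0,\dots,m}\ \sum_j
w_j\binom sj\Big).
\]
\end{prop}

\begin{proof}
Terms with $j>m$ vanish on both sides, so assume $L\le m$. Write
$(a)_r=a(a-1)\cdots(a-r+1)$. For $0\le i\le L$ and integers $s\ge i$, put
\[
P_i(s)=\sum_{j=i}^L\frac{w_j}{j!}\,(s-i)_{j-i}.
\]
Then $P_0(s)=\sum_jw_j\binom sj$. Also $P_i(s)=w_i/i!$ if $s=i$ or $i=L$, and
otherwise
\[
P_i(s)=w_i/i!+(s-i)P_{i+1}(s).
\]
We need two consequences of admissibility.
\begin{enumerate}
\item[(A)] If $P_{i+1}(s)>0$ for some $s$, then $w_i\ge0$.
\item[(B)] If $P_i(s)<0$ and $s'\ge s$, then $P_i(s')\le P_i(s)$.
\end{enumerate}
Statement (A) holds because some later weight is positive. For (B), let $J$ be
the least index $j\ge i$ with $w_j<0$. Then $J\le s$, and we put
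$\theta=(s'-i)_{J-i}/(s-i)_{J-i}\ge1$. Passing from $s$ to $s'$ multiplies the
terms with $j<J$, which are non-negative, by at most $\theta$. It multiplies the
terms with $J\le j\le s$, which are non-positive, by at least $\theta$. Any new
terms are non-positive. Hence $P_i(s')\le\theta P_i(s)\le P_i(s)$.

For the end $\tau$ of a chain of length $i\le L$, define
\[
U(\tau)=\frac{w_i}{i!}\cl(\tau)+\sum_{\tau'}U(\tau'),
\]
where $\tau'$ runs over the exterior facets of $\tau$, and the sum is omitted if
$i=L$. Thus $U(\sigma)=\sum_jw_jS_j(\sigma)$. Put $s=i+e(\tau)\le m$. We prove by
downward induction on $i$ that
\begin{equation}\label{claim}
U(\tau)\le
\begin{cases}
\cl(\tau)\,P_i(s)&\text{if }P_i(s)<0,\\
c\,\max_{s\le t\le m}P_i(t)&\text{if }P_i(s)\ge0.
\end{cases}
\end{equation}
The case $i=0$ is the proposition. Since $\cl(\tau)\le c$, the inequality
$U(\tau)\le\cl(\tau)P_i(s)$ implies (\ref{claim}) in either case. It holds with
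equality if $i=L$ or $e(\tau)=0$.

Otherwise $\tau$ has $s-i\ge1$ exterior facets $\tau'$. By
Lemma~\ref{facets}(ii), each has $s'=i+1+e(\tau')\ge s$.

Suppose that $P_{i+1}(s)<0$. By (B), the inductive hypothesis and
Lemma~\ref{facets}(i),
\[
U(\tau')\le\cl(\tau')P_{i+1}(s')\le\cl(\tau)P_{i+1}(s).
\]
Summing over $\tau'$ gives $U(\tau)\le\cl(\tau)P_i(s)$.

Suppose that $P_{i+1}(s)\ge0$. Let $R=P_{i+1}(t)$ be the maximum of $P_{i+1}$ on
$\{s,\dots,m\}$. Then $U(\tau')\le cR$ for each $\tau'$. If $R=0$, we again get
$U(\tau)\le\cl(\tau)P_i(s)$. If $R>0$, then $w_i\ge0$ by (A). So $P_i(s)\ge0$, and
\[
U(\tau)\le c\big(w_i/i!+(s-i)R\big)\le c\,P_i(t).\qedhere
\]
\end{proof}

\section{Simplices that Miss the Center}

That the largest simplices in a cube tend to overlap is remarked in \cite{bs}.
We need a quantitative form of this which allows arbitrary vertices. It rests on
two published facts about determinants.

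The first fact concerns the second largest determinant $V'(k)$ of a $0/1$ matrix
of order $k$. For $k\le6$ we use only $V'(k)\le V(k)-1$. For $k=7,8,9$ we have
$V'(k)=24,48,128$; see \cite{zivkovic}.

The second fact describes a $\pm1$ matrix $X$ of order $n=k+1$ with largest
absolute determinant. Let $I$ be the identity matrix, let $J$ be the all-ones
matrix, and let $Q=\left(\begin{smallmatrix}8&4\\4&8\end{smallmatrix}\right)$.
After permuting and negating columns, the Gram matrix $\Gamma=X^{\mathsf T}X$ is
\[
\begin{array}{ll}
nI & (n=4,8),\\
4I+J & (n=5),\\
\operatorname{diag}(H,H),\ \ H=(n-2)I+2J\text{ of order }n/2 & (n=6,10),\\
\operatorname{diag}(Q,Q,Q,8)-J & (n=7),\\
\operatorname{diag}(Q,8I_7)+J & (n=9).
\end{array}
\]
The first three lines are the equality cases of the bounds of Hadamard, Barba
and Ehlich--Wojtas; see \cite{survey}. The last two go back to Williamson and to
Ehlich and Zeller, and are confirmed in \cite[\S4]{orrick}.

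\begin{lemma}\label{inverse}
For such a matrix $X$, the inverse has no zero entry if $n\in\{4,5,6,8,9,10\}$.
It has at most one zero entry if $n=7$.
\end{lemma}

\begin{proof}
The columns of $X^{-1}$ are the vectors $\Gamma^{-1}r$, where $r$ is a row of
$X$. Each diagonal block of $\Gamma$ has the form $A+tJ$. Here $A$ is block
diagonal, and its blocks are positive scalars and copies of $Q$. Let
$a=A^{-1}\mathbf 1$, a positive vector. For a $\pm1$ vector $r$, the entry
$(A^{-1}r)_j$ equals $r_ja_j$ or $3r_ja_j$, and
\[
(A+tJ)^{-1}r=A^{-1}r-\frac{t\,(a\cdot r)}{1+t\,(a\cdot\mathbf 1)}\,a .
\]
If $t\ge0$, the coefficient of $a$ has absolute value less than 1, so no entry
vanishes.

If $n=7$, then $t=-1$ and $a=(\frac1{12},\dots,\frac1{12},\frac18)$, so
$\Gamma^{-1}r=A^{-1}r+\frac83(a\cdot r)a$. Since $\frac83|a\cdot r|<3$, entry $j$
can vanish only if $a\cdot r=-\frac38r_j$. This forces $j=7$ and
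$r=\pm(1,1,1,1,1,1,-1)$. At most one row of $X$ has this form.
\end{proof}

\begin{table}[ht]
\caption{Largest classes, and the thresholds of Proposition~\ref{large}.}
\label{vtable}
\begin{tabular}{|r|cccccccccc|}
\hline
$k$ & 3&4&5&6&7&8&9&10&11&12\\
\hline
$V(k)$ & 2&3&5&9&32&56&144&320&1458&3645\\
$B(k)$ & 1.5&2.5&4.5&9&28&52&136&320&1458&3645\\
$B^v(k)$ & 1&2&4&8&24&48&128&320&1458&3645\\
\hline
\end{tabular}
\end{table}

\begin{prop}\label{large}
Let $3\le k\le12$. A dissection of $I^k$ has at most one simplex of class greater
than $B(k)$. A dissection into vertex simplices has at most one simplex of class
greater than $B^v(k)$ if $k\ne6$, and at most two if $k=6$.
\end{prop}

\begin{proof}
There is nothing to prove when the threshold equals $V(k)$, so let $k\le9$.
Rescale the cube to $[-1,1]^k$. For points $v_0,\dots,v_k$ in it, let $X$ be the
matrix with rows $(1,v_i)$, and put $\Delta=2^{-k}\det X$. The class of the
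simplex is $|\Delta|$. Let $\Delta'$ be the value obtained when $v_0$ is replaced
by $-v_0$. If $\Delta\ne0$, the barycentric coordinates $\lambda_i$ of the center
form the first row of $X^{-1}$, and
\[
\lambda_0=(\Delta+\Delta')/2\Delta .
\]

Consider first a vertex simplex of class $V(k)$. Then $X$ is a $\pm1$ matrix of
largest absolute determinant. Since $|\Delta'|\le|\Delta|$, we have
$\lambda_0\ge0$, and likewise every $\lambda_i\ge0$. By Lemma~\ref{inverse}, the
simplex contains a ball about the center if $k\ne6$, and at least a half-ball if
$k=6$. Every vertex simplex of class greater than $B^v(k)$ has class $V(k)$, so
the second assertion follows.

Now let $k\ne6$, and take any simplex whose interior misses the center. Number
its vertices so that $\Delta>0$ and $\lambda_0\le0$. Then
$2\Delta\le\Delta-\Delta'$. The function $\Delta-\Delta'$ is affine in each
coordinate of each $v_i$, so it attains its maximum at vertices of the cube.
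There we cannot have $\Delta=-\Delta'=V(k)$, since this would give $\lambda_0=0$
for a vertex simplex of class $V(k)$. Hence $\Delta-\Delta'\le V(k)+V'(k)$
everywhere, and our simplex has class at most $\frac12(V(k)+V'(k))\le B(k)$.
Only one simplex of a dissection can have the center in its interior.
\end{proof}

\section{A Linear Program for Dissections}

Fix $4\le d\le12$ and an admissible sequence $u_0,\dots,u_L$ with $L\le d-2$. Put
\[
p(s)=\sum_ju_j\binom sj,\qquad G_0=\sum_j\frac{2^jd!}{j!}\,u_j .
\]
We treat three kinds of decomposition together.
\begin{itemize}
\item For dissections, let $\beta=B$, $\mu_k=1$, $q=0$ and $G=G_0$.
\item For dissections into vertex simplices, let $\beta=B^v$, $\mu_6=2$,
$\mu_k=1$ for $k\ne6$, $q=0$ and $G=G_0$.
\item For triangulations into vertex simplices with $d\ge8$, take $\beta$ and
$\mu$ as in the previous case. Let $h=d-7\le L$, suppose that
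$u_0,\dots,u_h\ge0$, and choose $z\ge0$. Put $q(s)=z\binom sh$ and
$G=G_0+1493\,f_hz$.
\end{itemize}
In each case set $\beta(k)=1$ for $k\le2$. Note that $\beta(k)\ge V(k-1)$ for
$k\ge3$. We write $x_+=\max(x,0)$.

\begin{thm}\label{program}
Suppose that
\begin{equation}\label{feasible}
p(s)+q(s)\le1\quad\text{and}\quad\beta(d-s)\,p(s)+q(s)\le1\qquad(s=0,\dots,d).
\end{equation}
Put $M=\max_s\,(p(s)+q(s))_+$ and $\gamma_k=(V(k)p(d-k)+q(d-k)-1)_+$. Then every
decomposition of $I^d$ of the given kind has at least
\begin{equation}\label{value}
G+2^{d-1}(1-M)-\sum_{k=3}^d\mu_kf_{d-k}\gamma_k
\end{equation}
simplices.
\end{thm}

\begin{proof}
Give each simplex $\sigma$ of the decomposition the weight
\[
W(\sigma)=\sum_ju_jS_j(\sigma)+\frac{1-M}{\binom d2}\,S_{d-2}(\sigma),
\]
modified in two ways. In the third case, add $z/h!$ for each chain of length $h$.
If $\sigma$ has a core of dimension $k$ and of class greater than $\beta(k)$,
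call $\sigma$ \emph{large}, and subtract $\gamma_k/(d-k)!$ for each chain that
ends at the core.

By (\ref{total}), the unmodified weights add up to $G_0+2^{d-1}(1-M)$. By
Lemma~\ref{trace}, in the third case each flag of length $h$ carries at least
$T^v(I^7)=1493$ chains \cite{ha}. By Lemma~\ref{trace} and
Proposition~\ref{large}, each flag of length $d-k$ carries at most $\mu_k$ chains
for which we subtract. So the total weight is at least (\ref{value}), and it
remains to show that $W(\sigma)\le1$.

Let $m$ and $c$ be as in Lemma~\ref{core}. In the third case every chain of
length $h$ has an end of class $c$, so the first modification replaces $u_h$ by
$u_h+z/c$. For a large simplex, the second modification subtracts $\gamma_k/c$
from the weight with index $m$. We extend the sequence by zeros if necessary, and
drop the weights with index greater than $m$. The result is still admissible.

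If $\sigma$ has no core, then $c=1$, and Proposition~\ref{weights} bounds
everything except the term in $S_{d-2}$ by $M$. There are at most $d!/2$ chains
of length $d-2$, so $S_{d-2}(\sigma)\le\binom d2$. Hence $W(\sigma)\le M+(1-M)=1$.

If $\sigma$ has a core of dimension $k$, then $S_{d-2}(\sigma)=0$. By
Proposition~\ref{weights}, $W(\sigma)$ is at most the largest of $0$ and the
numbers $cp(s)+q(s)$, $0\le s\le m$. For a large simplex, the number with $s=m$
is reduced by $\gamma_k$.

If $s<m$, then $c\le V(k)\le\beta(d-s)$. If $s=m$ and $\sigma$ is not large, then
again $c\le\beta(d-s)$. Since $c\ge1$ whenever $q\ne0$, condition
(\ref{feasible}) gives $cp(s)+q(s)\le1$ in both cases.

Finally let $s=m$ and $\beta(k)<c\le V(k)$. If $p(m)\ge0$, then
$cp(m)+q(m)-\gamma_k\le1$ by the definition of $\gamma_k$. If $p(m)<0$, the same
inequality follows from (\ref{feasible}).
\end{proof}

\section{Covers and Corners}

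For covers we must use non-negative weights, and the heaviest simplices are then
those with the most exterior facets. Call a $k$-simplex in a $k$-cube a
\emph{corner} if it has $k$ exterior facets. For $k\ge2$, these facets meet in a
vertex $a$ of the cube, and the other vertices of the simplex lie on the edges at
$a$. So a corner of $I^d$ is contained in
\[
K_a=\{x\in I^d:\|x-a\|_1\le1\}.
\]
The next lemma plays the part of the bound for non-corner simplices in \cite{bs}.

\begin{lemma}\label{noncorner}
A $k$-simplex $\tau$ in $I^k$ that is not a corner has at most
$\frac12\big((k)_j+(k-2)_j\big)$ chains of length $j$, for $j\le k-2$.
\end{lemma}

\begin{proof}
This is clear for $j\le1$. Let $j\ge2$, so that $k\ge4$. We show that at most one
exterior facet of $\tau$ is a corner.

Suppose that the facets opposite $v$ and $w$ are both exterior and both corners.
Some coordinate $x_i$ gives no exterior facet of $\tau$, but it gives one of each
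of these two facets. So exactly $k-1$ vertices of $\tau$, not including $v$, have
$x_i=\varepsilon$ for some $\varepsilon\in\{0,1\}$. In the same way exactly $k-1$
vertices, not including $w$, have $x_i=\varepsilon'$. As $2(k-1)>k+1$, we get
$\varepsilon=\varepsilon'$. Thus the $k-1$ vertices other than $v$ and $w$ agree
in three coordinates. They lie in a face of dimension $k-3$, contradicting
non-degeneracy.

Any $(k-1)$-simplex has at most $(k-1)_{j-1}$ chains of length $j-1$, and
$e(\tau)\le k-1$. By induction, the number of chains of length $j$ is at most
\[
(k-1)_{j-1}+(k-2)\,\frac{(k-1)_{j-1}+(k-3)_{j-1}}2=\frac{(k)_j+(k-2)_j}2 .
\qedhere
\]
\end{proof}

\begin{thm}\label{covers}
Let $u_0,\dots,u_L\ge0$ with $L\le d-2$, and define $p$ and $G=G_0$ as in
Section 6. Suppose that
\begin{equation}\label{coverfeasible}
V(d-s)\,p(s)\le1\quad(0\le s\le d-3),\qquad p(d)+p(d-2)\le2 .
\end{equation}
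Put $x=(p(d)-1)_+$ and $y=\sum_ju_j\binom{d-1}j2^{j+1-d}$. Then
\begin{equation}\label{covervalue}
C^*(I^d)\ \ge\ G-2^{d-1}\big(x+(x-dy)_+\big).
\end{equation}
\end{thm}

\begin{proof}
Put $W(\sigma)=\sum_ju_jS_j(\sigma)$. If $\sigma$ has a core of dimension $k$,
then $W(\sigma)\le V(k)p(d-k)\le1$ by Proposition~\ref{weights}, since $p$ is
non-decreasing. If $\sigma$ has no core and is not a corner, then
Lemmas~\ref{core} and~\ref{noncorner} give
$W(\sigma)\le\frac12(p(d)+p(d-2))\le1$.

Define a measure $\nu$ on $I^d$ by
\[
\nu(Y)=\sum_ju_j\,(d-j)!\sum_{\operatorname{codim}F=j}\vol_{d-j}(Y\cap F),
\]
so that $\nu(I^d)=G$. Take a free cover with $N$ simplices. Let $Z$ be the set of
vertices $a$ at which it has a corner, and let $Y=\bigcup_{a\in Z}K_a$. By
Lemma~\ref{trace}, the last face of each flag is covered by $Y$ together with the
ends of the chains of the non-corners along that flag. Hence
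\[
G\le\nu(Y)+N-|Z| .
\]

We have $\nu(K_a)=p(d)$. If $a$ and $b$ are adjacent, then in each $k$-face
containing both, $K_a\cap K_b$ has $k!$ times its volume equal to $2^{1-k}$. So
$\nu(K_a\cap K_b)=y$. If $a\ne b$ are not adjacent, then $\nu(K_a\cap K_b)=0$.

The graph of the cube has no triangles, and $Z$ spans at least
$d(|Z|-2^{d-1})_+$ of its edges. Therefore
\[
\nu(Y)-|Z|\le x|Z|-dy\,(|Z|-2^{d-1})_+\le2^{d-1}\big(x+(x-dy)_+\big).\qedhere
\]
\end{proof}

\section{Solutions of the Programs}

Table~\ref{solutions} lists weights that satisfy (\ref{coverfeasible}) or
(\ref{feasible}), with the resulting value of (\ref{covervalue}) or
(\ref{value}). Each row is checked by evaluating $p$ and $q$ at $s=0,\dots,d$.

\begin{table}[ht]
\caption{Feasible weights. The last two columns are truncated to two decimals.}
\label{solutions}
{\footnotesize
\begin{tabular}{|r|l|r|r|}
\hline
$d$ & $10^6\,(u_0,u_1,\dots)$ & $G$ & value\\
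\hline
\multicolumn{4}{|l|}{Free covers (Theorem~\ref{covers})}\\
5 & 200000, 133333, 33333 & 63.99 & 60.79\\
6 & 111111, 88889, 40740 & 266.66 & 258.48\\
7 & 31250, 70585, 27580, 5232 & 1182.16 & 1163.75\\
8 & 0, 31250, 34375 & 5292.00 & 5264.20\\
9 & 0, 0, 31250, 1562 & 23435.75 & 23342.37\\
10 & 3125, 3819, 2217, 10017 & 103613.12 & 103332.99\\
11 & 685, 2440, 1379, 2470, 2651 & 534233.14 & 533570.46\\
12 & 274, 411, 1812, 0, 2102, 291 & 2969298.98 & 2967867.65\\
\hline
\multicolumn{4}{|l|}{Dissections (Theorem~\ref{program})}\\
5 & 222222, 111111, 55555, $-33333$ & 61.33 & 61.22\\
6 & 111111, 111111, 0, 55555, $-59259$ & 264.88 & 263.55\\
7 & 35714, 75397, 35714, $-12897$ & 1213.32 & 1193.51\\
8 & 19230, 16484, 56852, $-17017$ & 5774.33 & 5665.49\\
9 & 7352, 11878, 4606, 43588, $-34632$ & 27342.76 & 26714.28\\
10 & 3125, 4227, 6636, 0, 34796, $-42378$ & 133349.44 & 130052.96\\
11 & 685, 2440, 1787, 3636, 0, 22988, $-37901$ & 668532.77 & 657631.64\\
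12 & 274, 411, 1948, 0, 2781, 0, 13976, $-30514$ & 3503107.49 & 3470651.24\\
\hline
\multicolumn{4}{|l|}{Dissections into vertex simplices (Theorem~\ref{program})}\\
7 & 41666, 83334, 33458, $-18938$ & 1259.99 & 1226.65\\
8 & 20833, 20833, 62501, $-25001$ & 6215.98 & 5976.48\\
9 & 7812, 13021, 7812, 46290, $-41928$ & 30208.30 & 28856.40\\
10 & 3125, 4687, 8160, 0, 38371, $-50015$ & 149006.99 & 143034.09\\
11 & 685, 2440, 2247, 4434, 0, 26568, $-47118$ & 753131.55 & 729805.49\\
12 & 274, 411, 2029, 218, 3373, 0, 16955, $-40130$ & 3918841.34 & 3836580.13\\
\hline
\multicolumn{4}{|l|}{Triangulations into vertex simplices
(Theorem~\ref{program}),}\\
\multicolumn{4}{|l|}{with $10^6z=200000,\ 66666,\ 28571$ for $d=8,9,10$}\\
8 & 20833, 12500, 24722, $-32500$, $-1112$ & 6842.07 & 6713.15\\
9 & 7812, 13021, 5034, 26498, $-46095$ & 31940.56 & 31026.02\\
10 & 3125, 4687, 7763, 0, 24689, $-50625$ & 153386.19 & 148792.12\\
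\hline
\end{tabular}}
\end{table}

As an example, take dissections of the 8-cube. The numbers $10^6p(s)$ for
$s=0,\dots,8$ are
\[
19230,\ 35714,\ 109050,\ 222221,\ 358210,\ 500000,\ 630574,\ 732915,\ 790006 .
\]
So $p(s)$ is at most $\frac1{52},\frac1{28},\frac19,\frac29,\frac25,\frac23,1,1,1$
respectively, as (\ref{feasible}) requires. The non-zero penalties are
\[
\gamma_8=0.07688,\quad\gamma_7=0.142848,\quad\gamma_5=0.111105,\quad
\gamma_4=0.07463,
\]
and they are multiplied by $1,16,448,1120$. Thus (\ref{value}) is about
$5774.33+26.88-135.72=5665.49$.

One entry of Table~\ref{bounds} needs weights that are not admissible.

\begin{prop}\label{six}
$D^v(I^6)\ge271$.
\end{prop}

\begin{proof}
Let $W=\sum_ju_jS_j$ with
$u=(\frac18,\frac18,-\frac1{24},\frac18,-\frac7{60})$. By (\ref{total}), the total
weight of a dissection is $90+180-60+120-56=274$. A vertex simplex of class $c$
with $N_j$ chains of length $j$ has
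\[
W=c\Big(\frac{1+N_1}8+\frac{N_3-N_2}{48}-\frac{7N_4}{1440}\Big).
\]

If its core has dimension 6, then $W=c/8$, and if the dimension is 5, then
$W=c/4$. By Lemma~\ref{trace} and Proposition~\ref{large}, among these simplices
$W>1$ occurs for at most two of weight $9/8$ and at most twelve of weight $5/4$.
If the core has dimension 4, then $N_2=N_1\le2$ and $N_3=N_4=0$, so
$W\le c/3\le1$. If it has dimension 3, then $N_3=N_2$, $N_4=0$ and $N_1\le3$, so
$W\le c/2\le1$.

Suppose that there is no core. Then $c=1$ and
\[
W=\frac{1+N_1}8+\frac1{1440}\sum_{\text{chains of length }2}g(\sigma_2),\qquad
g(\tau)=-30+\sum_{\tau'}\big(30-7e(\tau')\big),
\]
where $\tau'$ runs over the exterior facets of $\tau$. Each $\tau'$ has
$e(\tau')\ge\max(1,e(\tau)-1)$. So $g(\tau)\le16$ if $e(\tau)\le2$, and
$g(\tau)=6$ if $e(\tau)=4$.

If $e(\tau)=3$, the remaining coordinate splits the five vertices of $\tau$ into
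a pair and a triple. It separates the two vertices that lie on all three exterior
facets. So the pair contains a vertex opposite an exterior facet $\tau'$, and
this facet has $e(\tau')=3$. Hence $g(\tau)\le-30+16+16+9=11$.

Thus a corner has $W=\frac78+\frac{30\cdot6}{1440}=1$. Any other simplex without
a core has $N_1\le5$ and $N_2\le21$ by Lemma~\ref{noncorner}, so
$W\le\frac68+\frac{21\cdot16}{1440}<1$. The number of simplices is therefore at
least $274-\frac28-\frac{12}4>270$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Round up the values in Table~\ref{solutions}, and use Proposition~\ref{six} and
the inequalities of Section 1. The case $d=4$ is Theorem~\ref{four} below.
\end{proof}

\section{Conclusion}

In dimension 4 the method gives a complete answer.

\begin{thm}\label{four}
Any family of simplices whose union is the 4-cube has at least 16 members. Hence
$C^*$, $C$, $D$, $T$, $D^v$ and $T^v$ all equal 16 for $I^4$.
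\end{thm}

\begin{proof}
Simplices of lower dimension may be discarded. Apply Theorem~\ref{covers} with
$u=(\frac13,\frac16)$, so that $p(s)=(s+2)/6$. We have $3p(0)=2p(1)=p(4)=1$ and
$p(2)<1$. Thus (\ref{coverfeasible}) holds, $x=0$, and $G=8+8=16$. Mara's
triangulation \cite{mara} attains this bound.
\end{proof}

For $d\ge5$ we do not claim that any of the new bounds is sharp, or that the
weights are optimal, and we prove nothing new about asymptotic growth. The
natural next goal is the following, which we have not been able to settle. The
present range is $62\le D(I^5)\le T(I^5)\le67$.

\begin{problem}
Does every dissection of the 5-cube have at least 67 simplices?
\end{problem}

Our argument restricts large simplices only by their overlap at the center of a
face. It makes no use of the way simplices fit together along interior facets.
That information enters only through the value $T^v(I^7)=1493$, which we used for
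the last three rows of Table~\ref{solutions}.

Allowing arbitrary vertices cost nothing in Theorem~\ref{covers}, which suggests
one more question.

\begin{problem}
Is $C^*(I^d)=C(I^d)$ for every $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{bs} A.~Bliss and F.~E. Su, Lower bounds for simplicial covers and
triangulations of cubes, \emph{Discrete Comput. Geom.} 33 (2005), 669--686.

\bibitem{survey} P.~Browne, R.~Egan, F.~Hegarty and P.~\'O~Cath\'ain, A survey of
the Hadamard maximal determinant problem, \emph{Electron. J. Combin.} 28 (2021),
no.~4, P4.41.

\bibitem{cottle} R.~W. Cottle, Minimal triangulation of the 4-cube,
\emph{Discrete Math.} 40 (1982), 25--29.

\bibitem{glazyrin} A.~Glazyrin, Lower bounds for the simplexity of the $n$-cube,
\emph{Discrete Math.} 312 (2012), 3656--3662.

\bibitem{hkl} M.~Hudelson, V.~Klee and D.~Larman, Largest $j$-simplices in
$d$-cubes: some relatives of the Hadamard maximum determinant problem,
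\emph{Linear Algebra Appl.} 241--243 (1996), 519--598.

\bibitem{hughes} R.~B. Hughes, Lower bounds on cube simplexity,
\emph{Discrete Math.} 133 (1994), 123--138.

\bibitem{ha} R.~B. Hughes and M.~R. Anderson, Simplexity of the cube,
\emph{Discrete Math.} 158 (1996), 99--150.

\bibitem{mara} P.~S. Mara, Triangulations for the cube,
\emph{J. Combin. Theory Ser. A} 20 (1976), 170--177.

\bibitem{orrick} W.~P. Orrick, The maximal $\{-1,1\}$-determinant of order 15,
\emph{Metrika} 62 (2005), 195--219; arXiv:math/0401179.

\bibitem{sallee} J.~F. Sallee, A note on minimal triangulations of an $n$-cube,
\emph{Discrete Appl. Math.} 4 (1982), 211--215.

\bibitem{smith} W.~D. Smith, A lower bound for the simplexity of the $n$-cube via
hyperbolic volumes, \emph{European J. Combin.} 21 (2000), 131--137.

\bibitem{zivkovic} M.~\v Zivkovi\'c, Classification of small $(0,1)$ matrices,
\emph{Linear Algebra Appl.} 414 (2006), 310--346; arXiv:math/0511636.

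\end{thebibliography}

\end{document}
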